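\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calT}{\mathcal T}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\cell}{\operatorname{cell}}
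\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\one}{\mathbf 1}

\title{Learning from satisfying assignments under the normal distribution\\ is hard at degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which degrees can one efficiently learn a normal distribution that has been conditioned on an unknown polynomial inequality? Canonne, De and Servedio gave an algorithm for degree two, proved hardness for degree four under a subexponential RSA assumption, and left degree three open. We prove that degree three is hard, and that any one-way function (secure against circuits) suffices for this. The result holds even if the learner is told the polynomial and only has to achieve total variation error $1-1/\poly(n)$. We obtain the known lower bounds for degree two, over the solid cube and the Boolean cube, from the same assumption.

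In the other direction, we show that some average-case hardness is necessary: if $\Sigma_2^p$ is easy on average, then the problem can be solved in polynomial time for every fixed degree.
\end{abstract}

\section{Introduction}

A high-dimensional distribution may be simple because a small circuit generates it, or because a simple function recognizes its support. Kearns \emph{et al.}~\cite{KMR} studied the learnability of distributions of the first kind. De, Diakonikolas and Servedio~\cite{DDS} took up the second kind. Their learner sees uniformly random satisfying assignments of an unknown Boolean function and must build a sampler for approximately the same distribution. They found efficient algorithms for halfspaces and DNF formulas, and cryptographic obstacles for slightly richer classes.

Canonne, De and Servedio~\cite{CDS} carried this model over to $\R^n$ and to polynomial threshold functions (PTFs). Under the normal distribution they learned degree-two PTFs in polynomial time and showed that degree-four PTFs are hard to learn. They posed degree three as an open problem. The PTF lower bounds of both~\cite{DDS} and~\cite{CDS} rest on \emph{unique} signature schemes, which they obtain from a subexponential RSA assumption~\cite{MRV}.

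\paragraph{This work: The threshold degree, from one-way functions.}
We settle the case of degree three. We also remove the need for unique signatures, or for any number-theoretic assumption.

\subsection{The learning framework}

There is a known background distribution $\calD$ and an unknown polynomial $p$ of degree at most $d$. The learner receives independent samples from $\calD_p$, which is $\calD$ conditioned on $p\ge0$. It must output, with high probability, a sampler whose distribution is $\eps$-close to $\calD_p$ in total variation distance. We call $\calD(p\ge 0)$ the \emph{mass} of $p$. As in the algorithms of~\cite{CDS}, the mass is assumed to be at least $2^{-n}$. Our main case is $\calD=\calN:=\calN(0,1)^n$.

\subsection{Our results}

Throughout, one-way functions are required to be secure against polynomial-size circuits.

\medskip\noindent\textbf{Normal distributions.} Our main result is the following.

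\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:intro}
If one-way functions exist, then no polynomial-time algorithm learns degree-three PTFs with respect to $\calN$. For every fixed $\eta>0$, this remains true if the mass is at least $2^{-n^\eta}$, the learner is given the polynomial, and it need only achieve error $1-1/\poly(n)$ with probability $1/\poly(n)$.
\end{theorem}

Together with the $\poly(n,1/\eps)$-time algorithm of~\cite{CDS} for degree two, this gives a dichotomy.

\begin{corollary}
If one-way functions exist, then degree-$d$ PTFs are learnable with respect to $\calN$ in time $\poly(n,1/\eps)$ if and only if $d\le2$.
\end{corollary}

\noindent\textbf{Other background distributions.} The earlier lower bounds for degree two follow from the same assumption.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:intro-cube}
Theorem~\ref{thm:intro} also holds for degree-two PTFs with respect to the uniform distribution on $[-1,1]^n$ (which is log-concave) or on $\{-1,1\}^n$.
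\end{theorem}

\noindent\textbf{A partial converse.} Conversely, hardness of learning in any fixed degree implies average-case hardness in the polynomial hierarchy.

\begin{theorem}[Informal; see Theorem~\ref{thm:alg}]\label{thm:intro-alg}
If $\Sigma_2^p$ is easy on average, then for every fixed $d$, degree-$d$ PTFs are learnable with respect to $\calN$ in time $\poly(n,1/\eps)$.
\end{theorem}

\noindent\textbf{Discussion.} The degree in Theorem~\ref{thm:intro} is optimal. By Theorem~\ref{thm:intro-alg}, deriving the same conclusion from a worst-case assumption such as $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ would give a worst-case to average-case connection for the polynomial hierarchy, which is a well-known open problem (see~\cite{GHLLO}). Our lower bound in fact needs only a one-way \emph{relation} (Definition~\ref{def:rel}). A gap remains between this sufficient condition and the necessary one, and we do not obtain an exact equivalence.

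\subsection{Related work}

A growing literature estimates the parameters of an unknown Gaussian from samples truncated to an unknown set. Polynomial-time algorithms are known for halfspaces~\cite{LMZ,LSSW}, and V\'ari-Kakas and Wiedmer~\cite{VW} handle degree-$d$ PTFs of mass $\alpha$ in time $(n/\alpha)^{O(d)}/\eps^2$. Our problem is different: the Gaussian is known, the goal is to sample the truncated distribution, and the mass is too small for rejection sampling.

One-way functions have long been known to make distribution learning hard when part of a computation can be hidden from the learner. This is the case for generating circuits~\cite{KMR} and for Markov random fields with censored vertices~\cite{MMS}, where one hides the key of a pseudorandom function. When a circuit is encoded by a PTF, every sample displays the value of every wire, so no key can be hidden. This is why~\cite{DDS,CDS} use signatures, whose verification is public. Risteski and Vuong~\cite{RV} prove hardness of learning to sample from Ising models without censoring. Blanc \emph{et al.}~\cite{BKLST} study sets that are easy to recognize but hard to sample, and use them to separate two models of PAC learning relative to a random oracle.

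\subsection{Our lower bound techniques}

\noindent\textbf{Encoding a circuit by a cubic.} The quartic of~\cite{CDS} is nonnegative only on small islands around the solutions of a Boolean problem. A cubic cannot behave like this, since it would change sign four times on a line through two islands. We let the Gaussian weight do the confining instead. We use the cubic form $\sum_{i<j}y_{ij}x_ix_j$, which comes from Nesterov's proof~\cite{Nes}, via the Motzkin--Straus theorem~\cite{MS}, that cubic optimization over the sphere is NP-hard. The cheapest way for a Gaussian to make this form large is to make all the $|x_i|$ equal. Conditioning on a large value therefore creates $2^m$ identical clusters, one in each orthant of $x\in\R^m$. A small quadratic penalty suppresses the clusters of non-solutions and barely affects the others. Given random solutions, the resulting distribution can be simulated with exponentially small error by rejection sampling.

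\medskip\noindent\textbf{Replacing signatures by a design.} We need a circuit with far more independently hard solutions than the learner has samples. We derive many inversion challenges from one short seed by a Nisan--Wigderson design~\cite{NW}, and the circuit accepts a solution to any one of them. A successful learner must solve a challenge that is absent from its samples, and we plant our own challenge there. Every other challenge depends on few bits of ours, so solutions to them can be tabulated in advance. This tabulation is the reconstruction argument of~\cite{NW}; Kraj\'\i\v{c}ek~\cite{Kra} used it with witnesses in proof complexity. To handle arbitrary one-way functions we hash the challenges, in the manner of Impagliazzo and Levin~\cite{IL}.

\subsection{Our upper bound techniques}

The algorithm behind Theorem~\ref{thm:intro-alg} trains a next-bit predictor. If the predictor is inaccurate but calibrated, then the samples appear to have more entropy than they really do. Hashing many samples then gives a compressible string. An average-case algorithm distinguishes this string from a random one, and a hybrid argument yields a better predictor. This is the analysis of pseudorandom generators from next-bit pseudoentropy~\cite{HRV,VZ}, run as an algorithm. Hirahara and Nanashima~\cite{HN} earlier derived worst-case learning from average-case easiness, for classification under samplable distributions. Our targets are not assumed to be samplable.

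\section{Preliminaries}

\paragraph{The model in detail.}
A learner reads real samples to finite precision. A hypothesis is a Boolean circuit that maps random bits to a point of a grid $2^{-b}\mathbb Z^n$. It stands for the distribution obtained by adding a uniform point of $[0,2^{-b})^n$. Our lower bounds look only at the signs of the output, so this convention plays no role in them.

The size $|C|$ of a circuit is its number of inputs plus its number of NAND gates. We write $\calU_C$ for the uniform distribution on its satisfying assignments; a hypothesis for $\calU_C$ simply outputs bit strings. The \emph{overlap} of two distributions is $\ov(P,Q)=1-\dtv(P,Q)=\int\min(dP,dQ)$. It does not decrease when the same map is applied to both.

A \emph{learner of size $T$} is a randomized circuit of size at most $T$ that reads at most $T$ samples, each to at most $T$ binary places, and outputs a hypothesis of size at most $T$. It \emph{weakly learns} a target if, with probability at least $1/T$, its hypothesis has overlap at least $1/T$ with the target.

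\begin{definition}\label{def:rel}
An \emph{efficient relation} is a family of nonempty sets $R_s\subseteq\zo^s\times\zo^s$ recognized by circuits of size $\poly(s)$. A randomized circuit \emph{inverts $R_s$ with probability $\pi$} if, for $(y,w)$ uniform in $R_s$, on input $y$ it finds some $w'$ with $(y,w')\in R_s$ with probability at least $\pi$. The relation is \emph{one-way} if polynomial-size circuits invert it only with negligible probability.
\end{definition}

If one-way functions exist then there is a length-preserving one, say $f$, and $\{(f(w),w)\}$ is a one-way relation. In general we do not require that $R_s$ can be sampled efficiently.

\paragraph{Detailed theorem statements.}

\begin{theorem}[Theorems~\ref{thm:intro} and~\ref{thm:intro-cube} in detail]\label{thm:main}
Fix an efficient relation $(R_s)$ and $\eta\in(0,1]$. There is $c>0$ such that the following holds for all large $n$, with $s=\lfloor n^c\rfloor$ and any $T$ satisfying $n\le T\le2^{\sqrt s}$. Suppose that a learner of size $T$, given $p$, weakly learns $\calN_p$ for every $n$-variable cubic $p$ that has integer coefficients of magnitude $\poly(n)$ and mass at least $2^{-n^\eta}$. Then a circuit of size $T^{O(1)}$ inverts $R_s$ with probability $T^{-O(1)}$.

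The same holds for quadratic $p$ if the background distribution is uniform on $[-1,1]^n$ or on $\{-1,1\}^n$.
\end{theorem}

Taking $T=\poly(n)$ gives Theorems~\ref{thm:intro} and~\ref{thm:intro-cube}. A subexponentially secure one-way function rules out learners of size $2^{n^{\delta}}$ for some $\delta>0$. After adding dummy variables, it also rules out polynomial-time learners for mass $2^{-(\log n)^{O(1)}}$.

We say that \emph{$\Sigma_2^p$ is easy on average} if every $L\in\Sigma_2^p$ has a polynomial-time algorithm that always outputs either the correct answer or $\bot$, and outputs $\bot$ on at most a quarter of the strings of each length. This follows from $\mathsf{Dist}\Sigma_2^p\subseteq\mathsf{AvgP}$.

\begin{theorem}[Theorem~\ref{thm:intro-alg} in detail]\label{thm:alg}
Suppose that $\Sigma_2^p$ is easy on average, and fix $d$. There is a $\poly(n,1/\eps)$-time algorithm which, given samples from $\calN_p$ for an unknown polynomial $p$ of degree at most $d$ and mass at least $2^{-n}$, outputs with probability at least $1-\eps$ a hypothesis $\calH$ with $\dtv(\calH,\calN_p)\le\eps$.
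\end{theorem}

\subsection{The tools we use}

Let $\tail(\tau)=\Pr[\calN(0,1)\ge\tau]$, and let $\varphi$ be the standard normal density.

\begin{fact}\label{fact:tail}
For $\tau\ge0$ we have $\tail(\tau)\le e^{-\tau^2/2}$. For $\tau\ge1$ and $u\ge0$,
\[
\frac{\varphi(\tau)}{2\tau}\le\tail(\tau)\le\frac{\varphi(\tau)}{\tau}
\qquad\text{and}\qquad
1-2\tau u\le\frac{\tail(\tau+u)}{\tail(\tau)}\le e^{-\tau u}.
\]
\end{fact}
The bounds on $\tail(\tau)$ are standard. The bounds on the ratio follow from $\tail(\tau)-\tail(\tau+u)\le u\varphi(\tau)$ and from $\varphi(x+u)\le e^{-\tau u}\varphi(x)$ for $x\ge\tau$.

\begin{fact}[Leftover hash lemma~\cite{HILL}]\label{fact:lhl}
Let $Z\in\F_2^k$ be random, and suppose that its outcomes of probability more than $2^{-\ell-a}$ have total probability $\nu$. If $M\in\F_2^{\ell\times k}$ is uniform and independent of $Z$, then $(M,MZ)$ is within distance $\nu+2^{-a/2}$ of uniform.
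\end{fact}

\begin{fact}[Carbery--Wright~\cite{CW}]\label{fact:cw}
If $p$ has degree at most $d$ and $\E_{\calN}[p^2]=1$, then $\calN(|p|\le u)=O(d\,u^{1/d})$ for all $u>0$.
\end{fact}

\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $B(a,r)$ for the Euclidean ball, $\one$ for the all-ones vector, and $a\circ v$ for the coordinatewise product.

\section{Hardness of learning from one-way functions}

Theorem~\ref{thm:main} follows from two independent propositions. The first embeds an arbitrary circuit in a cubic.

\begin{proposition}\label{prop:embed}
Let $C$ be a satisfiable circuit. Let $m\ge2|C|$ be sufficiently large, with $m-1$ an even square, and let $n\ge m(m+1)/2$. In polynomial time one can construct a cubic $p$ on $\R^n$, with integer coefficients of magnitude $\poly(m)$, and a map $\dec$ that reads an input to $C$ off the signs of certain coordinates, such that:
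\begin{enumerate}
\item $\calN(p\ge0)\ge2^{-m^{16}}$;
\item every distribution $\calH$ on $\R^n$ satisfies
$\ov(\dec(\calH),\calU_C)\ge(1-1/m)\bigl(\ov(\calH,\calN_p)-2^{-m}\bigr)$;
\item given $C$ and $m^2$ independent samples from $\calU_C$, one can generate a sample from $\calN_p$ to $T$ binary places, with total variation error at most $2^{-m}$, in time $\poly(n,T)$.
\end{enumerate}
\end{proposition}

The second shows that circuits are hard to learn even when they are public.

\begin{proposition}\label{prop:design}
For every efficient relation $(R_s)$ there is $c_0\ge1$ such that the following holds for all large $s$ and all $T$ with $s^{c_0}\le T\le2^s$. Suppose that a learner of size $T$, given $C$, weakly learns $\calU_C$ for every satisfiable $C$ with $|C|\le s^{c_0}$. Then a circuit of size $T^{O(1)}$ inverts $R_s$ with probability $T^{-O(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for cubics, assuming the propositions]
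Let $c=\eta/(17c_0)$, and let $m\ge2s^{c_0}$ be least such that $m-1$ is an even square. Then $m^{16}\le n^\eta$ for large $n$. Given $C$ with $|C|\le s^{c_0}$ and samples from $\calU_C$, construct $p$. Its mass is at least $2^{-n^\eta}$ by item~1. Simulate $T$ samples from $\calN_p$ by item~3, run the assumed learner, and compose its hypothesis with $\dec$.

With probability at least $1/T-T2^{-m}\ge1/(2T)$ the learner succeeds. By item~2 the result then has overlap at least $1/(2T)$ with $\calU_C$. So we have a weak learner for circuits of some size $T'=T^{O(1)}$ with $2T\le T'\le2^s$, and Proposition~\ref{prop:design} applies.
\end{proof}

\subsection{Embedding a circuit in a degree-3 PTF}\label{sec:embed}

Here we prove Proposition~\ref{prop:embed}. All implied constants in this subsection are absolute.

\paragraph{From the circuit to a linear system.}
Represent true by $1$ and false by $-1$, and introduce a variable for each wire of $C$. For a NAND gate with inputs $v_1,v_2$ and output $v_3$, add a new variable $v_4$ and the equation
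\[
v_1+v_2+2v_3-v_4=1 .
\]
For each $v_1,v_2\in\{-1,1\}$ this has exactly one solution $(v_3,v_4)\in\{-1,1\}^2$, and in it $v_3=\mathrm{NAND}(v_1,v_2)$. Require the output wire to equal $1$, and pad to $m$ variables with variables required to equal $1$.

This gives an integer system $Av=b$ with at most $m$ rows, each of norm at most $3$. Hence
\begin{equation}\label{eq:A}
\|A\delta\|^2\le9m\|\delta\|^2\qquad\text{for all }\delta\in\R^m.
\end{equation}
Let $\Sol=\{a\in\{-1,1\}^m:Aa=b\}$. Restriction to the input wires is a bijection from $\Sol$ to the satisfying assignments of $C$, and it is efficiently invertible given $C$.

\paragraph{The cubic.}
Put $\sigma=m^7$, $r=m^{-5}$ and $h=m\sqrt{m-1}/2\in\mathbb Z$. In the variables $x\in\R^m$ and $y=(y_{ij})_{1\le i<j\le m}$, define
\begin{equation}\label{eq:p}
p(x,y)=\sum_{i<j}y_{ij}x_ix_j-\sigma^3h\bigl(1+\xi(x/\sigma)\bigr),
\qquad \xi(v)=m^{-13}\|Av-b\|^2 .
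\end{equation}
The remaining coordinates of $\R^n$ are unused. Multiplying $p$ by $m^6$ makes its coefficients integers. The map $\dec$ returns the signs of the $x_i$ that correspond to input wires.

Write $x=\sigma v$, and define
\[
F(v)=\binom m2^{-1}\sum_{i<j}v_i^2v_j^2,\qquad
\tau(v)=\sigma\sqrt{\frac m{2F(v)}},\qquad
\mathcal E(v)=\|v\|^2+\frac m{2F(v)} .
\]
We ignore the null set on which some $v_i$ vanishes. For fixed $v$, the sum in~\eqref{eq:p} is a centered Gaussian of variance $\sigma^4\binom m2F(v)$. Since $h^2=\binom m2\cdot\frac m2$, the conditional probability that $p\ge0$ is $\tail(\tau(v)(1+\xi(v)))$. Therefore, for measurable $D\subseteq\R^m$,
\begin{equation}\label{eq:psi}
\calN(p\ge0,\ v\in D)=\Bigl(\frac\sigma{\sqrt{2\pi}}\Bigr)^m\int_D\psi,
\qquad
\psi(v)=e^{-\sigma^2\|v\|^2/2}\;\tail\bigl(\tau(v)(1+\xi(v))\bigr).
\end{equation}
Let $\psi_0$ be defined like $\psi$, with $\xi$ replaced by $0$. It is invariant under sign changes of the coordinates, and $\psi\le\psi_0\le e^{-\sigma^2\mathcal E/2}$ by Fact~\ref{fact:tail}.

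The next three claims show that the energy $\mathcal E$ is minimized on $\{-1,1\}^m$, that $\psi_0$ consists of one roughly Gaussian cluster at each vertex, and that passing to $\psi$ retains just the clusters of solutions. Let $P$ be the orthogonal projection onto the span of $\one$, and put
\[
\Gamma=6P+\tfrac2{m-1}(\mathrm{Id}-P).
\]

\begin{claim}\label{clm:energy}
(a) For $v\in(0,\infty)^m$ we have $\mathcal E(v)\ge\frac{3m}2+\frac{\|v-\one\|^2}{32m}$.

(b) For $\|\delta\|\le1/10$ we have $\mathcal E(\one+\delta)=\frac{3m}2+\delta^\top\Gamma\delta+O(m\|\delta\|^3)$.
\end{claim}
\begin{proof}
Let $\rho=\frac1m\sum_iv_i^2$ and $V=\frac1m\sum_i(v_i^2-\rho)^2$. Then $F=\rho^2-V/(m-1)$, and so
\begin{equation}\label{eq:energy}
\mathcal E-\frac{3m}2=m\,\frac{(\rho-1)^2(2\rho+1)}{2\rho^2}+\frac{mV}{2(m-1)\rho^2F}
\ \ge\ \frac{m(\rho-1)^2}\rho+\frac V{2\rho^4}.
\end{equation}
If $\rho\le2$, the right side is at least $((\rho-1)^2+V)/32$, while
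\[
\|v-\one\|^2\le\sum_i(v_i^2-1)^2=m\bigl((\rho-1)^2+V\bigr).
\]
If $\rho>2$, the right side is at least $m\rho/4$, while $\|v-\one\|^2\le m\rho+m\le3m\rho/2$. This proves~(a).

At $v=\one+\delta$, the leading terms of $(\rho-1)^2$ and $V$ are $\frac4m\|P\delta\|^2$ and $\frac4m\|(\mathrm{Id}-P)\delta\|^2$. By the identity in~\eqref{eq:energy}, the second-order Taylor polynomial of $\mathcal E$ at $\one$ is $\frac{3m}2+\delta^\top\Gamma\delta$. On $B(\one,1/10)$ we have $F\ge1/2$. Since $F$ is an average of monomials $v_i^2v_j^2$, its first three derivatives along any unit vector are $O(1)$ there. So the third derivative of $\mathcal E$ along any unit vector is $O(m)$, which gives~(b).
\end{proof}

Define
\[
G(\delta)=\frac1{\sigma\sqrt m}\exp\Bigl(-\frac{3m\sigma^2}4-\frac{\sigma^2}2\delta^\top\Gamma\delta\Bigr),\qquad
J=\int_{\R^m}G,\qquad I=\int_{B(\one,r)}\psi_0 .
\]

\begin{claim}\label{clm:cluster}
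There is an absolute constant $K$ such that:
\begin{enumerate}
\item[(a)] $G(\delta)/K\le\psi_0(\one+\delta)\le KG(\delta)$ whenever $\|\delta\|\le r$;
\item[(b)] $I\ge J/(2K)\ge e^{-3m\sigma^2/4}\,2^{-O(m\log m)}$;
\item[(c)] the integral of $\psi_0$ outside $\bigcup_{a\in\{-1,1\}^m}B(a,r)$ is at most $2^{-\Omega(m^3)}I$.
\end{enumerate}
\end{claim}
\begin{proof}
On $B(\one,r)$ we have $\tau=\Theta(\sigma\sqrt m)$, so Fact~\ref{fact:tail} gives $\psi_0=\Theta\bigl(e^{-\sigma^2\mathcal E/2}/(\sigma\sqrt m)\bigr)$. Part~(a) follows from Claim~\ref{clm:energy}(b), because $\sigma^2mr^3=1$.

The function $G/J$ is the density of $\calN(0,\sigma^{-2}\Gamma^{-1})$, and the eigenvalues of $\Gamma$ lie in $[1/m,6]$. Under this law $\E\|\delta\|^2\le m^2/\sigma^2\le r^2/2$, so at least half of its mass lies in $B(0,r)$. With~(a) this gives $I\ge J/(2K)$. The second inequality in~(b) holds because
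\[
J=(\sigma\sqrt m)^{-1}e^{-3m\sigma^2/4}(2\pi/\sigma^2)^{m/2}(\det\Gamma)^{-1/2}.
\]

By symmetry and Claim~\ref{clm:energy}(a), the integral in~(c) is at most
\[
2^me^{-3m\sigma^2/4}\int_{\|\delta\|>r}e^{-\sigma^2\|\delta\|^2/(64m)}\,d\delta
\le2^me^{-3m\sigma^2/4}\,e^{-\sigma^2r^2/(128m)}\Bigl(\frac{128\pi m}{\sigma^2}\Bigr)^{m/2}.
\]
Since $\sigma^2r^2/m=m^3$, part~(c) follows from~(b).
\end{proof}

\begin{claim}\label{clm:penalty}
Let $a\in\{-1,1\}^m$ and $v\in B(a,r)$. If $a\in\Sol$, then $\psi(v)\ge(1-1/m)\psi_0(v)$. Otherwise $\psi(v)\le e^{-\Omega(m^2)}\psi_0(v)$.
\end{claim}
\begin{proof}
Here $\tau^2=\Theta(m^{15})$, and Fact~\ref{fact:tail} gives $1-2\tau^2\xi\le\psi/\psi_0\le e^{-\tau^2\xi}$. If $a\in\Sol$, then~\eqref{eq:A} gives $\xi\le m^{-13}\cdot9mr^2$, so $\tau^2\xi=O(m^{-7})$. Otherwise $Aa-b$ is a nonzero integer vector. Then $\|Av-b\|\ge1-3\sqrt m\,r\ge1/2$, so $\tau^2\xi=\Omega(m^2)$.
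\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
For each $a\in\Sol$, Claim~\ref{clm:penalty} gives
\begin{equation}\label{eq:balls}
(1-1/m)I\le\int_{B(a,r)}\psi\le I .
\end{equation}
As $\Sol\neq\emptyset$, equation~\eqref{eq:psi} and Claim~\ref{clm:cluster}(b) give $\calN(p\ge0)\ge2^{-O(m^{15})}$. This proves item~1.

Let $D=\bigcup_{a\in\Sol}B(a,r)$. By Claims~\ref{clm:cluster}(c) and~\ref{clm:penalty}, the integral of $\psi$ outside $D$ is at most $(2^{-\Omega(m^3)}+2^me^{-\Omega(m^2)})I$. Hence
\begin{equation}\label{eq:outside}
\calN_p(v\notin D)\le2^{-\Omega(m^2)} .
\end{equation}
By~\eqref{eq:balls}, each ball of $D$ has probability at most $(1-1/m)^{-1}/|\Sol|$ under $\calN_p$. So $\dec(\calN_p)\le(1-1/m)^{-1}\calU_C+\nu$ pointwise, for a nonnegative measure $\nu$ of total mass at most $2^{-m}$. It follows that
\[
\ov(\calH,\calN_p)\le\ov(\dec(\calH),\dec(\calN_p))\le(1-1/m)^{-1}\ov(\dec(\calH),\calU_C)+2^{-m},
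\]
which is item~2.

For item~3, repeat the following trial until it accepts, at most $m^2$ times.
\begin{enumerate}
\item[(i)] Turn a fresh sample from $\calU_C$ into a uniform $a\in\Sol$.
\item[(ii)] Draw $\delta$ from the density $G/J$, and reject if $\|\delta\|>r$.
\item[(iii)] Put $v=a\circ(\one+\delta)$, and accept with probability $\psi(v)/(KG(\delta))$.
\end{enumerate}
The ratio in~(iii) is at most $1$ by Claim~\ref{clm:cluster}(a). The accepted $v$ has density exactly proportional to $\psi$ on $D$. By~\eqref{eq:balls} and Claim~\ref{clm:cluster}(b), a trial accepts with probability at least $I/(2KJ)\ge1/(4K^2)$, so all trials fail with probability $2^{-\Omega(m^2)}$.

Now set $x=\sigma v$. Given $x$, the vector $y$ is a standard Gaussian conditioned on a known halfspace at distance $\poly(m)$ from the origin. Sample its normal component by inverting $\tail$. Its other components, and the unused coordinates, are standard Gaussians. By~\eqref{eq:outside}, the result is within $2^{-\Omega(m^2)}$ of $\calN_p$.

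It remains to account for finite precision. Outside an event of probability $2^{-\Omega(m^2)}$, the functions used (arithmetic, square roots, $\exp$, $\tail$ and its inverse) are evaluated on ranges where they are polynomial-time computable and $2^{\poly(n)}$-Lipschitz. Also, $\calN_p\le2^{m^{16}}\calN$, so the output is unlikely to be extremely close to a multiple of $2^{-T}$ in any coordinate. Working with $T+\poly(n)$ bits therefore changes an acceptance decision or one of the first $T$ binary places with probability $2^{-\Omega(m^2)}$.
\end{proof}

\begin{remark}
The reduction of Proposition~\ref{prop:embed} is uniform. Applied to the public verification circuit of a unique signature scheme, it turns a learner for cubics into a forger, as in~\cite{DDS}. So the degree-four lower bound of~\cite{CDS} also holds in degree three under the RSA assumption made there.
\end{remark}

\subsection{A lower bound for public circuits}

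Here we prove Proposition~\ref{prop:design}. Write $R=R_s$.

\paragraph{Hashing the challenges.}
Let $W(y)=|\{w:(y,w)\in R\}|$. For some $j\in\{0,\dots,s\}$, the set $Y_0=\{y:2^j\le W(y)<2^{j+1}\}$ accounts for at least a $1/(s+1)$ fraction of the pairs in $R$. With $\ell=\lceil\log_2|Y_0|\rceil\le s$, this gives
\begin{equation}\label{eq:R}
|R|\le2(s+1)2^{\ell+j}.
\end{equation}
A random linear map $g\colon\F_2^s\to\F_2^\ell$ has, in expectation, at most $\binom{|Y_0|}{2}2^{-\ell}\le|Y_0|/2$ colliding pairs in $Y_0$. Fix a map $g$ with at most this many, and delete one element from each colliding pair. This leaves a set $Y\subseteq Y_0$ on which $g$ is injective, with $|Y|\ge|Y_0|/2\ge2^\ell/4$. The set $Y$ is used only in the analysis. For $u\in\zo^\ell$, let
\[
R[u]=\{(y,w)\in R:g(y)=u\}.
\]

\paragraph{The hard circuits.}
Let $t=448s(s+1)$. We will choose $c_0$ so that $s^{c_0}\ge t$, and hence $T\ge t$. Let $N=2^k$ be the least power of two with $N\ge128t^2T^2$. Then $N\le256T^4$ and $k\le4s+8$.

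Fix a prime $q\in[s,2s]$. For an \emph{index} $i\in\zo^k$, let $P_i$ be the polynomial over $\F_q$ of degree less than $k$ whose coefficients are the bits of $i$. Put
\[
S_i=\{(a,P_i(a)):0\le a<\ell\}\subseteq\F_q^2 .
\]
Then $|S_i|=\ell$, and $|S_i\cap S_{i'}|<k$ for $i\ne i'$. For a \emph{seed} $z\colon\F_q^2\to\zo$, let $z_i\in\zo^\ell$ be the restriction of $z$ to $S_i$, listed in order of $a$. Define
\[
X_z=\{(i,y,w):i\in\zo^k,\ (y,w)\in R[z_i]\}.
\]
Let $C_z$ be the circuit, with $z$ hard-wired, that accepts exactly the $t$-tuples in $X_z^t$. It evaluates $P_i$, looks up $z_i$, and checks membership in $R[z_i]$ for each of the $t$ triples. Its size is bounded by a polynomial in $s$ that \emph{does not depend on $T$}. We choose $c_0$ so that $s^{c_0}$ also exceeds this polynomial.

Call a triple $(i,y,w)\in X_z$ \emph{useful} if $y\in Y$, and call an index $i$ \emph{good} if $z_i\in g(Y)$. Since $g$ is injective on $Y$, a good index has between $2^j$ and $2^{j+1}$ useful triples. Other indices have none. Call $z$ \emph{balanced} if at least $N/8$ indices are good and $|X_z|\le28(s+1)N2^j$.

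\begin{claim}\label{clm:balanced}
A uniform seed is balanced with probability at least $1/14$.
\end{claim}
\begin{proof}
Each $z_i$ is uniform, so the expected fraction of good indices is at least $1/4$. This fraction is therefore at least $1/8$ with probability at least $1/7$. Also $\E|X_z|=N|R|/2^\ell\le2(s+1)N2^j$ by~\eqref{eq:R}. By Markov's inequality the size condition fails with probability at most $1/14$.
\end{proof}

Say that a hypothesis $\calH$ \emph{covers} the index $i$ if, with probability at least $1/(4NT)$, a tuple drawn from $\calH$ contains a useful triple of $X_z$ with index $i$.

\begin{claim}\label{clm:cover}
If $z$ is balanced and $\ov(\calH,\calU_{C_z})\ge1/T$, then $\calH$ covers at least $N/(64tT)$ indices.
\end{claim}
\begin{proof}
Suppose that $\calH$ covers $\kappa$ indices. Every tuple in $X_z^t$ is of one of three kinds.
\begin{itemize}
\item It has no useful triple. At least a $1/(224(s+1))$ fraction of $X_z$ is useful, so these tuples have mass at most $e^{-2s}\le1/(2T)$ under $\calU_{C_z}$.
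\item It has a useful triple whose index is not covered. These tuples have mass at most $1/(4T)$ under $\calH$.
\item It has a useful triple whose index is covered. Since $|X_z|\ge N2^j/8$, these tuples have mass at most $t\kappa2^{j+1}/|X_z|\le16t\kappa/N$ under $\calU_{C_z}$.
\end{itemize}
The overlap is at most the sum of these three bounds. Hence $16t\kappa/N\ge1/(4T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
Consider the following Experiment~A. Choose $z$ and an index $i^*$ uniformly and independently. Draw $tT$ independent uniform triples from $X_z$, and group them into $T$ samples from $\calU_{C_z}$. Run the learner on $C_z$ and these samples, and draw one tuple from its hypothesis. Let \textsc{Win} be the event that this tuple contains a useful triple of $X_z$ with index $i^*$. Let \textsc{Fresh} be the event that no training triple has index $i^*$. (An experiment that would have to sample from an empty set is lost.)

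Suppose that $z$ is balanced and the learner succeeds. By Claim~\ref{clm:cover}, the number of covered indices that do not occur in training is at least
\[
\frac N{64tT}-tT\ge\frac N{128tT}.
\]
Since $i^*$ is independent of everything else, Claim~\ref{clm:balanced} gives
\[
\Pr_{\rm A}[\textsc{Win}\wedge\textsc{Fresh}]\ge\frac1{14}\cdot\frac1T\cdot\frac1{128tT}\cdot\frac1{4NT}=:\pi=T^{-O(1)}.
\]
Experiment~B is the same, except that the training triples are drawn from the triples of $X_z$ whose index is not $i^*$. For fixed $z$ and $i^*$, this is Experiment~A conditioned on \textsc{Fresh}. Hence $\Pr_{\rm B}[\textsc{Win}]\ge\pi$.

We now carry out Experiment~B from the uniform string $u=z_{i^*}$ and random advice that is independent of $u$. The advice first specifies $i^*$ and the values of $z$ outside $S_{i^*}$. Once these are fixed, each $z_i$ with $i\ne i^*$ takes at most $2^k=N$ values $u'$ as $u$ varies. For each such pair $(i,u')$, the advice contains the number $|R[u']|$ and, if this number is positive, a separate list of $tT$ independent uniform elements of $R[u']$. The advice has length $O(N^2tTs)=T^{O(1)}$.

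Given $u$ and the advice, we know $z$, and hence $C_z$. To draw a training triple, choose $i\ne i^*$ with probability proportional to $|R[z_i]|$, and take the next unused element from the list for $(i,z_i)$. The choice of $i$ is made from fair coins by rejection sampling, with at most $O(\log(tT))$ attempts. The whole simulation then aborts with probability at most $1/2$, and is exact conditioned on not aborting.

Fix the advice by averaging. We obtain a randomized circuit of size $T^{O(1)}$ with the following property. On a uniform $u\in\zo^\ell$, with probability at least $\pi/2$, it outputs a list that contains a pair $(y,w)\in R$ with $y\in Y$ and $g(y)=u$.

To invert $R$ on input $y^*$, run this circuit on $u=g(y^*)$ and search its output for a pair $(y^*,w)\in R$. If $y^*\in Y$, then injectivity forces $y=y^*$ whenever the circuit succeeds. The circuit can succeed only on $u\in g(Y)$. By~\eqref{eq:R}, each $y^*\in Y$ occurs as the input with probability at least $2^j/|R|\ge2^{-\ell}/(2(s+1))$. So we invert $R$ with probability at least $\pi/(4(s+1))=T^{-O(1)}$.
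\end{proof}

\subsection{Lower bounds for degree-2 PTFs over the Boolean and solid cubes}

To finish the proof of Theorem~\ref{thm:main}, it suffices to give quadratics that satisfy items~1--3 of Proposition~\ref{prop:embed} for the two cubes. We use the system $Av=b$ from Section~\ref{sec:embed}. On $\{-1,1\}^n$, the polynomial $-\|Ax-b\|^2$ does this directly.

On $[-1,1]^n$ we use a variant of the penalty in~\cite{CDS}. Let $\lambda=m^{-2}$ and
\[
p(x)=\lambda-\sum_{i=1}^m(1-x_i^2)-5\lambda\|Ax-b\|^2 ,
\]
so that $m^2p$ has integer coefficients. Write $x=a\circ(\one-\delta)$ with $a\in\{-1,1\}^m$ and $\delta\in[0,1]^m$. Then $1-x_i^2=\delta_i(2-\delta_i)$. If $p(x)\ge0$, this gives first $\|\delta\|_1\le\lambda$ and then $\|\delta\|_1\le\lambda/(2-\lambda)$. It also forces $a\in\Sol$, since otherwise $\|Ax-b\|\ge1/2$ by~\eqref{eq:A}. Conversely, if $a\in\Sol$ and $\|\delta\|_1\le\lambda(1-45m\lambda^2)/2$, then $p(x)\ge0$ by~\eqref{eq:A}.

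So the satisfying set has one piece for each solution, and each piece lies between two simplices. The ratio of their volumes is $\bigl((1-45m\lambda^2)(1-\lambda/2)\bigr)^m\ge1-1/m$ for large $m$. Items~1 and~2 follow. For item~3, repeatedly draw a uniform $a\in\Sol$ and a uniform $\delta$ from the larger simplex, and accept if $p(x)\ge0$. \qed

\section{A learning algorithm for every degree when $\Sigma_2^p$ is easy on average}

In this section we assume that $\Sigma_2^p$ is easy on average, and prove Theorem~\ref{thm:alg}. The main step is an algorithm for unknown circuits.

\begin{proposition}\label{prop:circuits}
There is an algorithm which, given $s$, $\eps$ and samples from $\calU_C$ for an unknown satisfiable circuit $C$ with $|C|\le s$, runs in time $\poly(s/\eps)$ and with probability at least $1-\eps$ outputs a hypothesis within distance $\eps$ of $\calU_C$.
\end{proposition}

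\subsection{Proof of Theorem~\ref{thm:alg} from Proposition~\ref{prop:circuits}}

We may assume that $\E_\calN[p^2]=1$, so the coefficients of $p$ have magnitude $\poly(n)$. Divide $\R$ into $2^\ell$ intervals of equal Gaussian measure. Let $\cell(x)\in\zo^{n\ell}$ name the product of intervals that contains $x$; it is uniform under $\calN$. Let $C$ be the circuit that computes a rational point in a given cell and tests whether $\hat p\ge0$ there, where $\hat p$ is $p$ with its coefficients rounded to $\ell$ binary places. Then $|C|=\poly(n,\ell)$.

Except with probability $2n2^{-\ell/2}$ under $\calN$, every coordinate satisfies $\tail(|x_i|)\ge2^{-\ell/2}$. In that case $|x_i|=O(\sqrt\ell)$ and the interval containing $x_i$ has length $O(2^{-\ell/2})$. The value tested by $C$ is then within $\poly(n,\ell)2^{-\ell/2}$ of $p(x)$. By Fact~\ref{fact:cw}, the events $p(x)\ge0$ and $C(\cell(x))=1$ differ on a set of measure $\poly(n,\ell)2^{-\ell/(2d)}$. The two conditional distributions are therefore within distance $2^n\poly(n,\ell)2^{-\ell/(2d)}$.

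Take $\ell$ to be a large constant multiple of $n/\eps$. This distance is then at most $\eps$ even after multiplication by the number of samples used in Proposition~\ref{prop:circuits}. Run that algorithm on the cells of the samples. Output the sampler that draws a cell from the resulting hypothesis and then draws a Gaussian conditioned on that cell. The error and the failure probability are $O(\eps)$, and $\poly(n,\ell)$ bits of precision suffice throughout. Rescaling $\eps$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:circuits}}

Let $S\subseteq\zo^n$ be the set accepted by $C$, where now $n\le s$ is the number of inputs of $C$.

\paragraph{A test for compressibility.}
Let $L$ be the set of strings $w$ that are printed within $|w|^{10}$ steps by a program of length at most $|w|-3$, on a fixed efficient universal machine with a SAT oracle. Then $L\in\Sigma_2^p$, and $L$ contains at most a quarter of the strings of each length. Treating $\bot$ as acceptance, we get a polynomial-time test $\calT$ that accepts all of $L$ and at most half of the strings of each length.

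\paragraph{Predictors.}
Let $\delta=\eps^2$, and let the integer $B$ be a large constant multiple of $s/\eps$. A \emph{predictor} is a function $\theta\colon\zo^{<n}\to[-B,B]$. It defines a distribution $Q_\theta$ on $\zo^n$, in which the bit after the prefix $u$ equals $1$ with probability $q(u)=1/(1+e^{-\theta(u)})$. With expectations over $x\sim\calU_C$, define
\begin{align*}
\Lambda(\theta)&=\sum_{j=1}^n\E\bigl[\ln(1+e^{\theta(x_{<j})})-x_j\theta(x_{<j})\bigr]=\ln|S|+\mathrm{KL}(\calU_C\,\|\,Q_\theta),\\
\cor(\phi)&=\sum_{j=1}^n\E\bigl[(x_j-q(x_{<j}))\,\phi(x_{<j})\bigr]\qquad\text{for }\phi\colon\zo^{<n}\to[-1,1].
\end{align*}
The second derivative of $\ln(1+e^\theta)$ is at most $1/4$, so
\begin{equation}\label{eq:descent}
\Lambda(\theta+\gamma\phi)\le\Lambda(\theta)-\gamma\cor(\phi)+n\gamma^2/8 .
\end{equation}

\begin{claim}\label{clm:improve}
There are $\alpha=1/\poly(s,B,1/\delta)$ and a randomized polynomial-time procedure, using samples and a circuit for $\theta$, with the following property. If $\mathrm{KL}(\calU_C\|Q_\theta)\ge\delta$, then with probability at least $\alpha$ it returns $\phi$ with $\cor(\phi)\ge\alpha$. The returned function is either $-\theta/B$ or a circuit of size $\poly(s,B,1/\delta)$, whatever the size of $\theta$.
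\end{claim}
\begin{proof}
Let $k$ be a sufficiently large polynomial in $s$, $B$ and $1/\delta$. Put $\alpha=1/(30nk)$ and $\zeta=\delta/(16n)$. With probability $1/2$ the procedure returns $-\theta/B$, and otherwise it runs the construction below. We may therefore assume that $\cor(-\theta/B)<\delta/(2B)$.

Let $h_j$ be the expected entropy, in nats, of a bit with mean $q(x_{<j})$. That entropy equals $\ln(1+e^\theta)-q\theta$. Hence
\[
\sum_jh_j=\Lambda(\theta)-B\cor(-\theta/B)\ge\ln|S|+\delta/2 .
\]
Estimating the $h_j$ from samples, we find with probability at least $1/2$ integers $\ell_j\ge0$ such that $\ell_j\ln2\ge k(h_j-4\zeta)$, and such that $\ell_j\ln2\le k(h_j-2\zeta)$ unless $\ell_j=0$. Then
\begin{equation}\label{eq:stretch}
\sum_j\ell_j\ge k\log_2|S|+k\delta/4 .
\end{equation}

Let $X$ be a $k\times n$ matrix whose rows are independent samples, and let $X_j$ be its $j$th column. Let $M_0\in\F_2^{(kn+4)\times kn}$, $M_j\in\F_2^{\ell_j\times k}$ and $U_j\in\F_2^{\ell_j}$ be uniform and independent. For $0\le j\le n$, define the bit string
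\[
Z_j=(M_0,M_1,\dots,M_n,\ M_1X_1,\dots,M_jX_j,\ U_{j+1},\dots,U_n).
\]
The string $Z_0$ is uniform, so $\E\,\calT(Z_0)\le1/2$.

With probability at least $15/16$, no other element of $S^k$ has the same image as $X$ under the first $\lceil k\log_2|S|\rceil+4$ rows of $M_0$. In that case a program containing the matrices, this image, $C$ and the numerical parameters can recover $X$ with $kn$ SAT queries, and then print $Z_n$. The circuit and the parameters take $O(s\log s+n\log k)$ bits. For large $k$, inequality~\eqref{eq:stretch} shows that the program is short enough to place $Z_n$ in $L$. Thus $\E\,\calT(Z_n)-\E\,\calT(Z_0)\ge0.4$.

Form a simulated column $X_j'$ by drawing its entry in each row from the predictor, applied to the first $j-1$ entries of that row. Let $Z_j'$ be $Z_j$ with $X_j$ replaced by $X_j'$. The quantity $-\ln\Pr[X_j'\mid X_1,\dots,X_{j-1}]$ is a sum of $k$ independent variables in $[0,B+1]$, each of mean $h_j$. By Hoeffding's inequality it is at least $k(h_j-\zeta)$, except with probability $e^{-2k\zeta^2/(B+1)^2}$. Applying Fact~\ref{fact:lhl} conditionally on $X_1,\dots,X_{j-1}$ gives
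\[
\dtv(Z_j',Z_{j-1})\le e^{-2k\zeta^2/(B+1)^2}+e^{-k\zeta/2}\le0.1/n .
\]
(The distance is zero if $\ell_j=0$.) Therefore
\begin{equation}\label{eq:gap}
\sum_{j=1}^n\bigl(\E\,\calT(Z_j)-\E\,\calT(Z_j')\bigr)\ge0.3 .
\end{equation}

Choose $j\in[n]$ and a row $i\in[k]$ uniformly. Draw and hard-wire everything that determines $Z_j$ except row $i$. In column $j$, use true entries in the rows before $i$ and simulated entries in the rows after $i$. For $|u|=j-1$, let $\calT(u,b)$ be the verdict of the test when row $i$ begins with $(u,b)$. Return
\[
\phi(u)=\calT(u,1)-\calT(u,0),
\]
extended by zero to prefixes of other lengths. Then $\cor(\phi)$ is the change in acceptance probability when entry $(i,j)$ is switched from simulated to true. Telescoping over $i$ in~\eqref{eq:gap} gives $\E[\cor(\phi)]\ge0.3/(nk)$. Since $\cor(\phi)\le1$, we have $\cor(\phi)\ge0.15/(nk)$ with probability at least $0.15/(nk)$. The two earlier factors of $1/2$ leave a probability of at least $\alpha$.
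\end{proof}

\paragraph{The algorithm.}
Start from $\theta=0$, where $\Lambda=n\ln2$. In each round, run the procedure of Claim~\ref{clm:improve} polynomially many times, and estimate the correlation of each candidate to within $\alpha/4$ from fresh samples. With enough repetitions and samples, the following holds in all rounds except with total probability $\eps$: every estimate is accurate, and a candidate of correlation at least $\alpha$ is produced whenever $\mathrm{KL}(\calU_C\|Q_\theta)\ge\delta$.

If no estimate reaches $3\alpha/4$, output a sampler for $Q_\theta$. The divergence is then below $\eps^2$, so Pinsker's inequality gives $\dtv(\calU_C,Q_\theta)\le\eps/\sqrt2$. This leaves room for sampling $Q_\theta$ with finite precision.

Otherwise we hold a candidate with $\cor(\phi)\ge\alpha/2$. Replace $\theta$ by $\theta+(\alpha/n)\phi$, clipped to $[-B,B]$ and rounded to $B$ binary places. By~\eqref{eq:descent}, the step decreases $\Lambda$ by at least $3\alpha^2/(8n)$. Clipping and rounding increase it by at most $n(e^{-B}+2^{-B})\le\alpha^2/(8n)$. As $\Lambda\ge0$, there are at most $4n^2/\alpha^2$ updates. Each update reuses the output wires of the circuit for $\theta$ and adds $\poly(s/\eps)$ gates. The total running time is therefore $\poly(s/\eps)$. \qed

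\end{document}
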